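\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}^k_1}
\newcommand{\Cz}{\mathcal{C}^0}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Local smoothing and the Grushin-Schr\"odinger equation]{A Deterministic Proof of Almost-Sure Local Well-Posedness for the Grushin-Schr\"odinger Equation}
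\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gassot and Latocca proved almost-sure local well-posedness for the cubic Grushin-Schr\"odinger equation, for randomizations of data in a dense subspace $\mathcal{X}^k_1$ of $H^k_G$, $k\in(1,\frac32]$. We give a short proof of their theorem by showing that the equation can be solved for every datum in $\mathcal{X}^k_1$, with a Duhamel term in the endpoint space $H^{k+1/2}_G$. The argument combines an algebra property of $\mathcal{X}^k_1$ with an elementary local smoothing estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Grushin-Schr\"odinger equation}

This note concerns the Cauchy problem for
\begin{equation}\label{NLS}\tag{NLS-G}
i\partial_tu-\Delta_Gu=|u|^2u,\qquad \Delta_G=\partial_x^2+x^2\partial_y^2,\qquad (x,y)\in\R^2,
\end{equation}
in the scale of spaces $H^s_G$ with norms $\|(1-\Delta_G)^{s/2}u\|_{L^2}$. Let $S(t)=e^{-it\Delta_G}$ be the linear flow. By a solution with datum $u_0$ we mean a solution of
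\begin{equation}\label{duhamel}
u(t)=S(t)u_0-i\int_0^tS(t-\tau)(|u|^2u)(\tau)\dd\tau .
\end{equation}
For $s>\frac32$ the space $H^s_G$ is an algebra, and \eqref{duhamel} is solved by iteration. Gassot and Latocca~\cite{GL} constructed solutions for random data of regularity $k\in(1,\frac32]$. Our aim is to give a simple proof of their result.

\subsection{Main results}

Write $\hat u(\eta)=\hat u(\cdot,\eta)$ for the unitary Fourier transform of $u$ in $y$. It turns $-\Delta_G$ into $H_\eta=-\partial_x^2+\eta^2x^2$. For $\eta\neq0$, the Hermite functions $h_m$ provide an orthonormal basis of $L^2(\R)$ made of real eigenfunctions:
\[
\phi_{m,\eta}(x)=|\eta|^{1/4}h_m(|\eta|^{1/2}x),\qquad H_\eta\phi_{m,\eta}=(2m+1)|\eta|\,\phi_{m,\eta},\qquad m\in\mathbb N.
\]
If $\hat u(\eta)=\sum_mc_m(\eta)\phi_{m,\eta}$ and $I\in2^{\mathbb Z}$, the block $u_{I,m}$ is given by $\hat u_{I,m}(\eta)=\mathbf 1_{I\leq|\eta|<2I}\,c_m(\eta)\phi_{m,\eta}$. With $\jb{x}=\sqrt{1+x^2}$, the space $\X$ of~\cite{GL} is defined by the norm
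\begin{equation}\label{defX}
\|u\|_{\X}^2=\sum_{I,m}(1+(2m+1)I)^k\jb{I}\|u_{I,m}\|_{L^2}^2\sim\|\jb{D_y}^{1/2}u\|_{H^k_G}^2 .
\end{equation}
It contains all finite sums of blocks, so it is dense in $H^k_G$. We prove the following.

\begin{maintheorem}[Deterministic local Cauchy theory]\label{thA}
Let $k\in(1,\frac32]$. There is $c_0=c_0(k)>0$ such that, whenever $u_0\in\X$ and $T>0$ satisfy $T\|u_0\|_{\X}^2\leq c_0$, equation \eqref{NLS} has a solution $u\in\Cz([0,T],\X)$ with datum $u_0$, and
\[
u-S(t)u_0\in\Cz([0,T],H_G^{k+1/2}).
\]
On any interval $J\subset[0,T]$ containing $0$, it is the only solution in $\Cz(J,L^2\cap L^\infty)$. This class contains $S(t)u_0+\Cz(J,H^\ell_G)$ for every $\ell>\frac32$.
\end{maintheorem}

The short form of the main theorem of~\cite{GL} asserts existence and uniqueness in $S(t)u_0+\Cz([0,T),H^\ell_G)$, for $\frac32<\ell<k+\frac12$ and $u_0$ in some dense subset of $H^k_G$. By Theorem~\ref{thA}, this subset can be taken to be all of $\X$, and $\ell=k+\frac12$ is allowed.

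To state the precise form, let $(X_{I,m})$ be independent, identically distributed, centred, non-degenerate Gaussian variables, real or complex. For $u_0=\sum u_{I,m}$, put
\[
u_0^\omega=\sum_{I,m}X_{I,m}(\omega)u_{I,m},
\]
and let $\mu_{u_0}$ be the law of $u_0^\omega$. We abbreviate $H^{k+}_G=\bigcup_{\varepsilon>0}H_G^{k+\varepsilon}$.

\begin{maintheorem}[Gassot--Latocca~\cite{GL}, with the endpoint added]\label{thB}
Let $k\in(1,\frac32]$.
\begin{enumerate}[label=(\roman*)]
\item Let $u_0\in\X$ and $\ell\in(\frac32,k+\frac12]$. Almost surely, there is $T>0$ such that \eqref{NLS} has exactly one solution with datum $u_0^\omega$ in
\[
S(t)u_0^\omega+\Cz([0,T),H^\ell_G)\subset\Cz([0,T),H^k_G).
\]
Moreover, there is $c>0$ such that for every $R\geq1$, one may take $T\geq(R\|u_0\|_{\X})^{-2}$ with probability at least $1-e^{-cR^2}$.
\item If $u_0\in H^k_G\setminus H^{k+}_G$, then $\mu_{u_0}(H^k_G\setminus H^{k+}_G)=1$.
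\item For all $u_0\in H^k_G$ and $\varepsilon>0$, there is $v_0\in\X\setminus H^{k+}_G$ such that the ball $B_{H^k_G}(u_0,\varepsilon)$ has positive $\mu_{v_0}$-measure, and hence meets $\operatorname{supp}(\mu_{v_0})$.
\end{enumerate}
\end{maintheorem}

\begin{remark}[Conventions]
The linear flow is written $e^{it\Delta_G}$ in~\cite{GL}. Our proof is the same for either sign of $\Delta_G$ and for either sign of the nonlinearity. Part (ii) is phrased in~\cite{GL} as an inclusion for $\operatorname{supp}(\mu_{u_0})$ and proved there in the almost-sure sense above. It has to be read in this way, because the topological support contains $0$, by Lemma~\ref{lem:prob}~(ii). As in~\cite{GL}, the constant $c$ may depend on $u_0$. For $R$ above a threshold independent of $u_0$, our constant does not.
\end{remark}

\begin{remark}[Scope]
Theorem~\ref{thA} uses the additional half derivative in $y$ contained in \eqref{defX}. It makes no claim about general data in $H^k_G$.
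\end{remark}

\subsection{Earlier work on the Cauchy theory and on local smoothing}

The linear Schr\"odinger flow is not dispersive on the Heisenberg group~\cite{BGX}, nor on the Grushin plane, and this obstructs iteration in $H^s_G$ for $s<\frac32$; see~\cite{GG}. Burq and Latocca~\cite{BL} obtained Strichartz estimates and an improved Cauchy theory when $y$ has dimension at least two, which excludes \eqref{NLS}. For the half-wave Schr\"odinger equation, Bahri, Ibrahim and Kikuchi~\cite{BIK} proved deterministic well-posedness by requiring extra regularity in the non-dispersive variable. Theorem~\ref{thA} is in the same spirit.

The only earlier proof of Theorem~\ref{thB} that we know is the original one. Following~\cite{Bo,BT1}, it solves for $v=u-z$ in $H^\ell_G$, where $z=S(t)u_0^\omega$. It uses sharp pointwise bounds and multilinear estimates for rescaled Hermite functions, a calculus for $\Delta_G$ acting on products of blocks, Wiener chaos estimates, and a separate decoupling argument for the terms $zv^2$. None of these is needed here. We borrow from~\cite{GL} the functional setting, and the idea, used in its appendix, of treating the two directions in the $H^s_G$ norm by one-dimensional product rules.

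Our gain of regularity comes from Kato's local smoothing effect, established for Schr\"odinger equations in~\cite{CS,Sj,Ve} and in the presence of quadratic potentials in~\cite{Ya}. Deriving it for the harmonic oscillator from eigenfunction bounds and orthogonality in time is a known method~\cite{BR,Ch}, and the effect has been used in random data problems for that operator~\cite{BTT,BPT}. Smoothing estimates on the Heisenberg group are proved in~\cite{FMRS}. Our eigenfunction bound uses a classical device of Sonin type~\cite[Chapter~7]{Sz}, and the arguments for Theorem~\ref{thB}~(ii) and~(iii) are condensed versions of those in~\cite{BT1,BT2,GL}.

\subsection{Outline of the proof}

We construct the solution first and prove its extra regularity afterwards. There are three steps.
\begin{enumerate}
\item The space $\X$ is an algebra (Proposition~\ref{prop:alg}). Picard iteration therefore gives a solution $u$ in $\X$, for a time of order $\|u_0\|_{\X}^{-2}$.
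\item On average in time, $\jb{x}^{-1}u$ has $k+\frac12$ derivatives in $x$ (Proposition~\ref{prop:smooth}). The oscillator $H_\eta$ completes about $|\eta|$ periods per unit time, so local smoothing costs a factor $\jb{\eta}^{1/2}$. This is exactly the weight in \eqref{defX}.
\item Every $u\in\X$ satisfies $|u|^2\lesssim\jb{x}^{-1}$ (Corollary~\ref{cor:decay}). The nonlinearity thus supplies the weight required in the second step, and $|u|^2u\in L^2_tH^{k+1/2}_G$ (Proposition~\ref{prop:cubic}).
\end{enumerate}
Theorem~\ref{thB}~(i) then only requires a bound on the random variable $\|u_0^\omega\|_{\X}$. Probability is confined to this bound and to Section~\ref{sec:random}.

\section{Notation and preliminary estimates}

From now on $k\in(1,\frac32]$ is fixed, and
\[
\sigma=k+\tfrac12\leq2,\qquad \rho(x)=\jb{x}^{-1},\qquad N(u)=|u|^2u.
\]
The norm of $L^2(\R)$ is written $\|\cdot\|$. Implicit constants never depend on $\eta$, $m$ or $T$.

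Apart from interpolation, the one result we import is the usual product rule on the line \cite[Corollary~2.86]{BCD}: for $s>0$ and $f,g\in H^s(\R)\cap L^\infty(\R)$,
\begin{equation}\label{moser}
\|fg\|_{H^s}\lesssim\|f\|_{H^s}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{H^s}.
\end{equation}
It implies
\begin{equation}\label{moser3}
\|N(f)\|_{H^s}\lesssim\|f\|_{L^\infty}^2\|f\|_{H^s},\qquad \||D|^sN(f)\|\lesssim\|f\|_{L^\infty}^2\||D|^sf\|.
\end{equation}
For the second bound, apply the first to $f(\lambda\,\cdot)$ and let $\lambda\to\infty$.

\subsection{Sobolev norms at fixed frequency}

For $f\in L^2(\R)$ and $\eta\neq0$, set $\|f\|_{s,\eta}=\|(1+H_\eta)^{s/2}f\|\in[0,\infty]$. Then
\begin{equation}\label{fibre}
\|u\|_{H^s_G}^2=\int\|\hat u(\eta)\|_{s,\eta}^2\dd\eta,\qquad
\|u\|_{\X}^2\sim\int\jb{\eta}\|\hat u(\eta)\|_{k,\eta}^2\dd\eta .
\end{equation}
Both spaces are invariant under complex conjugation, and $S(t)$ acts on them as a strongly continuous group of isometries. The following equivalence is classical. We prove it to make the uniformity in $\eta$ clear.

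\begin{lemma}[Equivalent norms]\label{lem:norm}
For $s\in[0,2]$, we have $\|f\|_{s,\eta}\sim\|f\|_{H^s}+\||\eta x|^sf\|$.
\end{lemma}

\begin{proof}
For a Schwartz function $f$, integration by parts gives
\[
\|H_\eta f\|^2=\|f''\|^2+\|\eta^2x^2f\|^2+2\|\eta xf'\|^2-2\eta^2\|f\|^2 .
\]
Since $|\eta|\|f\|\leq\|H_\eta f\|$, the inequality $\gtrsim$ holds for $s=2$. It is trivial for $s=0$, and follows for $0<s<2$ by interpolation of weighted $L^2$ spaces.

Conversely, let $g$ be a finite combination of the $\phi_{m,\eta}$, and let $G=(1+H_\eta)^{s/2-1}g$. Then
\[
|(f,(1+H_\eta)^{s/2}g)|=|(f,(1-\partial_x^2)G)+(f,\eta^2x^2G)|
\leq\|f\|_{H^s}\|G\|_{H^{2-s}}+\||\eta x|^sf\|\,\||\eta x|^{2-s}G\|.
\]
By the first part, both norms of $G$ are $\lesssim\|G\|_{2-s,\eta}=\|g\|$. We conclude by duality.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}\label{lem:point}
For $s\in[1,2]$ and $x\in\R$, we have $|f(x)|^2\lesssim\min\{\jb{\eta}^{\frac12-s},\jb{\eta x}^{-s}\}\|f\|_{s,\eta}^2$.
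\end{lemma}

\begin{proof}
We start from $|f(x)|^2\leq2\int_{|x'|\geq|x|}|ff'|\dd x'$. As $1+H_\eta\geq\jb{\eta}$, the integral is at most
\[
\|f\|_{0,\eta}\|f\|_{1,\eta}\leq\jb{\eta}^{-\frac s2}\jb{\eta}^{-\frac{s-1}2}\|f\|_{s,\eta}^2.
\]
It is also at most $\jb{\eta x}^{-s}\|\jb{\eta\,\cdot}^sf\|\|f'\|$, which is $\lesssim\jb{\eta x}^{-s}\|f\|_{s,\eta}^2$ by Lemma~\ref{lem:norm}.
\end{proof}

\begin{corollary}[Embeddings]\label{cor:decay}
For $\ell>\frac32$, we have $H^\ell_G\hookrightarrow L^\infty$. For $u\in\X$, we have
\begin{equation}\label{decay}
|u(x,y)|^2\lesssim\jb{x}^{-1}\|u\|_{\X}^2 .
\end{equation}
\end{corollary}

\begin{proof}
We use $|u(x,y)|\leq\int|\hat u(x,\eta)|\dd\eta$, Lemma~\ref{lem:point} and the Cauchy-Schwarz inequality. For the first claim we may assume $\ell\leq2$, and we get $|u|^2\lesssim\|u\|_{H^\ell_G}^2\int\jb{\eta}^{\frac12-\ell}\dd\eta$. For the second, since $k>1$,
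\[
|u(x,y)|^2\lesssim\|u\|_{\X}^2\int\min\{\jb{\eta}^{-\frac12-k},\jb{\eta x}^{-k}\}\dd\eta\lesssim\min\{1,|x|^{-1}\}\|u\|_{\X}^2.\qedhere
\]
\end{proof}

\section{Random data}\label{sec:random}

Write $n=(I,m)$. The blocks are orthogonal in $V=H^s_G$ and in $V=\X$, so that
\begin{equation}\label{orth}
\|u_0^\omega-\theta u_0\|_V^2=\sum_n\|u_n\|_V^2\,|X_n-\theta|^2,\qquad\theta\in\{0,1\}.
\end{equation}
We therefore only need to study scalar series. Fix $\alpha>0$ such that $K:=\mathbb E\,e^{\alpha|X_n|^2}<\infty$.

\begin{lemma}\label{lem:prob}
Let $(p_n)$ be non-negative numbers.
\begin{enumerate}[label=(\roman*)]
\item If $\sum p_n=1$, then $\mathbb P(\sum p_n|X_n|^2>\lambda)\leq Ke^{-\alpha\lambda}$ for all $\lambda>0$.
\item If $\sum p_n<\infty$, then $\mathbb P(\sum p_n|X_n-\theta|^2<\delta)>0$ for all $\delta>0$ and $\theta\in\{0,1\}$.
\item If $\sum p_n=\infty$, then $\sum p_n|X_n|^2=\infty$ almost surely.
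\end{enumerate}
\end{lemma}

\begin{proof}
(i) By convexity, $\mathbb E\exp(\alpha\sum p_n|X_n|^2)\leq K$. Apply Markov's inequality.

(ii) By Markov's inequality, the sum over the complement of a large finite set is less than $\delta/2$ with positive probability. So is the sum over that finite set, because $\theta$ lies in the support of each $X_n$. These two events are independent.

(iii) The function $\varphi(p)=\mathbb E\,e^{-p|X_n|^2}$ is convex and decreasing, with $\varphi(0)=1$. Hence $\varphi(p)\leq1-\beta\min\{p,1\}$, where $\beta=1-\varphi(1)>0$. It follows that $\mathbb E\exp(-\sum p_n|X_n|^2)=\prod\varphi(p_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB} (ii) and (iii)]
For (ii), use \eqref{orth} with $\theta=0$. Lemma~\ref{lem:prob}~(i) gives $u_0^\omega\in H^k_G$ almost surely, and Lemma~\ref{lem:prob}~(iii) gives $u_0^\omega\notin H_G^{k+1/j}$ almost surely for each integer $j\geq1$.

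For (iii), define $r$ by
\[
\hat r(\eta)=\mathbf 1_{[1,2)}(\eta)\sum_{m\geq0}\frac{(m+1)^{-(k+1)/2}}{\log(m+2)}\,\phi_{m,\eta}.
\]
The series $\sum(m+1)^{\gamma-1}\log^{-2}(m+2)$ converges for $\gamma=0$ and diverges for $\gamma>0$, so $r\in\X\setminus H^{k+}_G$. Adding a small non-zero multiple of $r$ to a suitable finite sum of blocks of $u_0$, we obtain $v_0\in\X\setminus H^{k+}_G$ with $\|v_0-u_0\|_{H^k_G}<\varepsilon/2$. By \eqref{orth} and Lemma~\ref{lem:prob}~(ii) with $\theta=1$, we have $\|v_0^\omega-v_0\|_{H^k_G}<\varepsilon/2$ with positive probability.
\end{proof}

\section{Linear smoothing estimate}

In this section we estimate the linear flow in the norm
\[
\|u\|_Z=\|\rho u\|_{L^2_yH^\sigma_x}.
\]
We begin with a single eigenfunction.

\begin{lemma}[Weighted bound for Hermite functions]\label{lem:herm}
Assume that $E:=(2m+1)|\eta|\geq\jb{\eta}^2$. Then $\|\rho\,\phi_{m,\eta}\|_{H^s}^2\lesssim|\eta|E^{s-\frac12}$ for $s\in[0,2]$.
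\end{lemma}

\begin{proof}
The function $\phi=\phi_{m,\eta}$ satisfies $\phi''=(\eta^2x^2-E)\phi$, $\|\phi\|=1$ and $\|\eta x\phi\|\leq E^{1/2}$. Put
\[
Q=(\phi')^2+(E-\eta^2x^2)\phi^2 .
\]
Then $Q'=-2\eta^2x\phi^2$ and $Q$ vanishes at infinity, so $Q\leq2\eta^2\int|x|\phi^2\leq2|\eta|E^{1/2}$. Multiply this inequality by $\rho^2$ and integrate. Since $|x|\rho\leq1$ and $|\eta|\leq E^{1/2}$, we find
\[
\|\rho\phi'\|^2+E\|\rho\phi\|^2\leq2\pi|\eta|E^{1/2}+\eta^2\lesssim|\eta|E^{1/2}.
\]
This proves the case $s=0$. The equation for $\phi$ then gives
\[
\|\rho\phi''\|\leq E\|\rho\phi\|+|\eta|\|\eta x\phi\|\lesssim|\eta|^{1/2}E^{3/4}.
\]
As $|\rho'|+|\rho''|\lesssim\rho$ and $E\geq1$, the case $s=2$ follows. For the other values of $s$, use $\|g\|_{H^s}\leq\|g\|^{1-s/2}\|g\|_{H^2}^{s/2}$.
\end{proof}

\begin{proposition}[Local smoothing]\label{prop:smooth}
For $T>0$ and $u_0\in\X$,
\[
\|S(t)u_0\|_{L^2([0,T],Z)}\lesssim(1+T)^{1/2}\|u_0\|_{\X}.
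\]
\end{proposition}

\begin{proof}
By Plancherel's theorem in $y$ and \eqref{fibre}, it is enough to show that
\begin{equation}\label{smooth1d}
\int_0^T\|\rho\,e^{itH_\eta}f\|_{H^\sigma}^2\dd t\lesssim(1+T)\jb{\eta}\|f\|_{k,\eta}^2 .
\end{equation}
By density we may take a finite sum $f=\sum c_m\phi_{m,\eta}$. Let $E_m=(2m+1)|\eta|$. Splitting the sum in two, we are reduced to the following cases.

Suppose first that $E_m<\jb{\eta}^2$ for all the modes of $f$. Multiplication by $\rho$ is bounded on $H^\sigma$. By Lemma~\ref{lem:norm}, the integrand in \eqref{smooth1d} is therefore $\lesssim\|f\|_{\sigma,\eta}^2\lesssim\jb{\eta}\|f\|_{k,\eta}^2$.

Suppose next that $E_m\geq\jb{\eta}^2$ for all the modes of $f$. Choose an integer multiple $T'$ of $\pi/|\eta|$ in $[T,T+\pi/|\eta|]$. The functions $e^{itE_m}$ are orthogonal in $L^2([0,T'])$, so Lemma~\ref{lem:herm} gives
\[
\int_0^{T'}\|\rho\,e^{itH_\eta}f\|_{H^\sigma}^2\dd t=T'\sum_m|c_m|^2\|\rho\,\phi_{m,\eta}\|_{H^\sigma}^2\lesssim(T|\eta|+\pi)\sum_mE_m^k|c_m|^2 .
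\]
This also implies \eqref{smooth1d}.
\end{proof}

\section{Bilinear and trilinear estimates}

The two estimates of this section do not involve time. The first produces the solution, and the second its extra regularity.

\subsection{The algebra property}

\begin{proposition}\label{prop:alg}
For $u,v\in\X$, we have $\|uv\|_{\X}\lesssim\|u\|_{\X}\|v\|_{\X}$.
\end{proposition}

\begin{proof}
Let $\eta=\eta_1+\eta_2$, all three being non-zero, and let $\nu=\min\{\jb{\eta_1},\jb{\eta_2}\}$. We have $|\eta x|^k\lesssim|\eta_1x|^k+|\eta_2x|^k$. Lemma~\ref{lem:norm} and \eqref{moser}, followed by Lemma~\ref{lem:point}, thus give
\[
\|fg\|_{k,\eta}\lesssim\|f\|_{k,\eta_1}\|g\|_{L^\infty}+\|f\|_{L^\infty}\|g\|_{k,\eta_2}\lesssim\nu^{\frac14-\frac k2}\|f\|_{k,\eta_1}\|g\|_{k,\eta_2}.
\]
Set $a_u(\eta)=\jb{\eta}^{1/2}\|\hat u(\eta)\|_{k,\eta}$, so that $\|a_u\|\sim\|u\|_{\X}$, and set $\kappa(\eta)=\jb{\eta}^{-\frac14-\frac k2}$. We apply the last bound inside $\widehat{uv}(\eta)=(2\pi)^{-1/2}\int\hat u(\eta_1)\hat v(\eta-\eta_1)\dd\eta_1$. Since $\jb{\eta}\leq2\jb{\eta_1}\jb{\eta_2}/\nu$, we obtain
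\[
a_{uv}(\eta)\lesssim\int\nu^{-\frac14-\frac k2}a_u(\eta_1)a_v(\eta-\eta_1)\dd\eta_1\leq\big((\kappa a_u)*a_v+a_u*(\kappa a_v)\big)(\eta).
\]
Now $\kappa\in L^2(\R)$, so $\|\kappa a_u\|_{L^1}\lesssim\|a_u\|$ and $\|\kappa a_v\|_{L^1}\lesssim\|a_v\|$. Young's inequality finishes the proof.
\end{proof}

\subsection{A weighted estimate for the nonlinearity}

\begin{lemma}[Weighted product rule on the line]\label{lem:weight}
We have $\|N(f)\|_{H^\sigma}\lesssim\|\jb{x}^{1/2}f\|_{L^\infty}^2\|\rho f\|_{H^\sigma}$.
\end{lemma}

\begin{proof}
If a family $(\psi_j)_{j\in\mathbb Z}$ is bounded in $W^{2,\infty}$ and $\operatorname{supp}\psi_j\subset[j-1,j+1]$, then for $s\in[0,2]$
\begin{equation}\label{loc}
\Big\|\sum_j\psi_jg_j\Big\|_{H^s}^2\lesssim\sum_j\|g_j\|_{H^s}^2,\qquad\sum_j\|\psi_jg\|_{H^s}^2\lesssim\|g\|_{H^s}^2 .
\end{equation}
Indeed, the cases $s=0$ and $s=2$ follow from the Leibniz rule and the bounded overlap of the supports, and the others follow by interpolation.

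Choose a real $\chi\in\mathcal C_c^\infty(-1,1)$ whose translates $\chi_j=\chi(\cdot-j)$ satisfy $\sum_j\chi_j^4=1$. Then $N(f)=\sum_j\chi_jN(\chi_jf)$. With $B=\|\jb{x}^{1/2}f\|_{L^\infty}$, we have $\|\chi_jf\|_{L^\infty}^2\lesssim\jb{j}^{-1}B^2$. The first inequality in \eqref{loc} and \eqref{moser3} give
\[
\|N(f)\|_{H^\sigma}^2\lesssim\sum_j\|N(\chi_jf)\|_{H^\sigma}^2\lesssim B^4\sum_j\|\jb{j}^{-1}\chi_jf\|_{H^\sigma}^2 .
\]
It remains to apply the second inequality in \eqref{loc} with $\psi_j=\jb{j}^{-1}\jb{x}\chi_j$ and $g=\rho f$.
\end{proof}

\begin{proposition}[Trilinear estimate]\label{prop:cubic}
For $u\in\X$, we have $\|N(u)\|_{H^\sigma_G}\lesssim\|u\|_{\X}^2\big(\|u\|_Z+\|u\|_{\X}\big)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:norm} and \eqref{fibre},
\[
\|N(u)\|_{H^\sigma_G}\lesssim\|N(u)\|_{L^2_yH^\sigma_x}+\||x|^\sigma|D_y|^\sigma N(u)\|_{L^2(\R^2)} .
\]
Lemma~\ref{lem:weight} at fixed $y$, together with \eqref{decay}, shows that the first term is $\lesssim\|u\|_{\X}^2\|u\|_Z$. For the second term, we use the homogeneous bound in \eqref{moser3} at fixed $x$, then \eqref{decay} and $|x|^\sigma\jb{x}^{-1}\leq|x|^k$:
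\[
\||x|^\sigma|D_y|^\sigma N(u)\|_{L^2(\R^2)}\lesssim\|u\|_{\X}^2\||x|^k|D_y|^\sigma u\|_{L^2(\R^2)}
=\|u\|_{\X}^2\Big(\int|\eta|\,\||\eta x|^k\hat u(\eta)\|^2\dd\eta\Big)^{1/2}.
\]
By Lemma~\ref{lem:norm} and \eqref{fibre}, this is $\lesssim\|u\|_{\X}^3$.
\end{proof}

\section{Local well-posedness}

\begin{proof}[Proof of Theorem~\ref{thA}]
\textit{Step 1: existence.} Let $M=\|u_0\|_{\X}$, and let $\Phi(u)$ be the right-hand side of \eqref{duhamel}. For $u,\tilde u$ in the closed ball of radius $2M$ of $\Cz([0,T],\X)$, Proposition~\ref{prop:alg} gives
\[
\|\Phi(u)\|_{L^\infty_t\X}\leq M+CTM^3,\qquad\|\Phi(u)-\Phi(\tilde u)\|_{L^\infty_t\X}\leq CTM^2\|u-\tilde u\|_{L^\infty_t\X},
\]
with $C=C(k)$. If $TM^2\leq c_0:=1/(2C)$, then $\Phi$ is a contraction of this ball. Let $u$ be its fixed point. Note that $N(u)\in\Cz([0,T],\X)$.

\smallskip
\textit{Step 2: regularity of the Duhamel term.} We apply Minkowski's inequality in \eqref{duhamel}, then Proposition~\ref{prop:smooth} to the data $u_0$ and $S(-\tau)N(u(\tau))$:
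\[
\|u\|_{L^2([0,T],Z)}\lesssim(1+T)^{1/2}\Big(M+\int_0^T\|N(u(\tau))\|_{\X}\dd\tau\Big)\lesssim(1+T)^{1/2}M .
\]
By Proposition~\ref{prop:cubic}, it follows that $N(u)\in L^2([0,T],H^\sigma_G)\subset L^1([0,T],H^\sigma_G)$. Hence
\[
u(t)-S(t)u_0=-iS(t)\int_0^tS(-\tau)N(u(\tau))\dd\tau
\]
is continuous on $[0,T]$ with values in $H^\sigma_G=H^{k+1/2}_G$.

\smallskip
\textit{Step 3: uniqueness.} Two solutions $u,\tilde u\in\Cz(J,L^2\cap L^\infty)$ with the same datum satisfy
\[
\|(u-\tilde u)(t)\|_{L^2}\lesssim\int_0^t\big(\|u(\tau)\|_{L^\infty}^2+\|\tilde u(\tau)\|_{L^\infty}^2\big)\|(u-\tilde u)(\tau)\|_{L^2}\dd\tau ,
\]
so they coincide by Gr\"onwall's lemma. By Corollary~\ref{cor:decay}, this class contains $\Cz(J,\X)$ and $\Cz(J,H^\ell_G)$ for $\ell>\frac32$, and therefore also $S(t)u_0+\Cz(J,H^\ell_G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB} (i)]
We may assume $u_0\neq0$. By \eqref{orth}, the variable $Y=\|u_0^\omega\|_{\X}^2/\|u_0\|_{\X}^2$ has the form $\sum p_n|X_n|^2$ with $\sum p_n=1$. By Lemma~\ref{lem:prob}~(i), it is almost surely finite. Theorem~\ref{thA}, applied to $u_0^\omega$, then gives existence and uniqueness in the required class for every $\ell\in(\frac32,k+\frac12]$.

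The time $T=(R\|u_0\|_{\X})^{-2}$ is admissible in Theorem~\ref{thA} unless $Y>c_0R^2$. By Lemma~\ref{lem:prob}~(i), the probability $q(R)$ of this event satisfies
\[
q(R)\leq Ke^{-\alpha c_0R^2}\leq e^{-\alpha c_0R^2/2}\qquad\text{for }R\geq R_0,
\]
where $R_0\geq1$ does not depend on $u_0$. For $1\leq R\leq R_0$, we have $q(R)\leq q(1)<1$ by Lemma~\ref{lem:prob}~(ii) with $\theta=0$. Choosing $c\in(0,\alpha c_0/2]$ such that $q(1)\leq e^{-cR_0^2}$, we obtain $q(R)\leq e^{-cR^2}$ for all $R\geq1$.
\end{proof}

\end{document}
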